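# Frequency Bounds of Boolean Queries Are Local

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given the frequencies of some itemsets, the tight bounds for the frequency of a boolean query are the optima of an exponentially large linear program. Tatti characterised the projections that never change these optima. Such a projection may have to keep every attribute, and computing the bounds is NP-hard.

We prove that the bounds are local whenever the constraints have slack $\delta>0$: the attributes within distance $2\delta^{-1}\ln(1/\varepsilon)$ of the query determine its interval up to relative error $\varepsilon$. No decay of correlations is needed. Every data set has slack $\delta$ if its frequencies are given a relative tolerance $\delta$, and the exact frequencies of noisy data have slack as well. This gives linear programs of constant size on dependency graphs of bounded degree, and a fully polynomial approximation scheme on planar ones.

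For degree $\Delta$, the number of attributes that must be kept is $(1/\varepsilon)^{\Theta(\log\Delta/\delta)}$ in the worst case. Under the Exponential Time Hypothesis, every algorithm needs time exponential in a power of this number. In contrast, the maximum entropy estimate of a query remains NP-hard to approximate with constant slack and degree.

## 1 Introduction

Suppose that a binary matrix is known only through the frequencies of a family of itemsets, and that we ask how often a boolean formula holds in its rows. The possible answers form an interval. Its endpoints are given by a linear program with one variable for every conceivable row [3, 11, 17]. To solve the program we have to discard almost all columns, and we need to know which ones to keep.

Tatti [22] settled this question when the answer must be preserved exactly for all frequencies. His *safe sets* can be very large, so he also proposed a heuristic for choosing a set of restricted size from the given frequencies. The heuristic has no error guarantee. In [23] he proved the problem NP-hard and asked under which conditions it can be solved efficiently. The next example shows the obstacle and suggests a condition.

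**Example 1.** Take the attributes $a_1,\dots,a_K$ and two transactions, one consisting of ones and the other of zeros. Let the known itemsets be the single items and the pairs $a_ia_{i+1}$. All have frequency $1/2$. The query $a_1\oplus a_K$ has the interval $[0,0]$, but deleting any inner attribute widens this to $[0,1]$. Hence no small projection is even roughly correct.

Now require only that the frequencies lie in $[(1-\delta)/2,\,1/2]$. Neighbouring attributes may then differ with probability $\delta$. If $K-1\ge1/\delta$, the interval is $[0,1]$ and all inner attributes may be deleted.

On a path it is natural that influence fades. A general graph can have exponentially many paths leaving the query. In inference for Markov Random Fields this causes a phase transition, beyond which locality fails and approximation is hard [21, 24]. Our main result is that frequency bounds have no such transition. **With any slack $\delta>0$, on any dependency graph, the error of projecting to radius $2r$ is at most $(1-\delta)^{r+1}$.** The rate does not involve the degrees or the number of attributes.

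We also prove matching lower bounds, both for the size of the projection and, under the Exponential Time Hypothesis, for the running time of arbitrary algorithms. Together these results determine the worst-case trade-off between the size and the accuracy of restricted safe sets, up to a constant in the exponent.

Section 2 fixes the notation and Section 3 states the locality theorem. Section 4 shows where slack comes from. Section 5 gives the algorithms and discusses related work. The lower bounds are in Section 6, maximum entropy is treated in Section 7, and Section 8 concludes. The proofs are collected in the Appendix.

## 2 Preliminaries

Let $A$ be a set of $K$ items. Let $\mathcal F$ be a family of non-empty itemsets that contains the single items and is *antimonotonic*, that is, closed under taking non-empty subsets. A distribution on $C\subseteq A$ means a distribution on $\{0,1\}^C$. We write $p(U)$ for the probability that all items of $U$ equal 1, and $p_B$ for the marginal of $p$ on $B$. A vector $\theta=(\theta_U)_{U\in\mathcal F}$ is *consistent* if some distribution on $A$ has $p(U)=\theta_U$ for all $U\in\mathcal F$.

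A *constraint system* assigns a closed interval $J_U$ to each $U\in\mathcal F$, as in [4]. It is *exact* if every $J_U$ is a single point $\theta_U$, which is the setting of [22]. A distribution $q$ on $C$ *satisfies* the system if $q(U)\in J_U$ for all $U\in\mathcal F$ with $U\subseteq C$.

A *query* on $B$ is a function $f:\{0,1\}^B\to[0,1]$. For $B\subseteq C\subseteq A$, its *frequency interval* is
$$
\operatorname{fi}(f\mid C)=\{\operatorname E_q[f]\;:\;q\text{ is a satisfying distribution on }C\}.
$$
It is computed by linear programs with $2^{|C|}$ variables, and it contains the tight interval $\operatorname{fi}(f\mid A)$.

The *dependency graph* $G$ has the items as vertices and the pairs in $\mathcal F$ as edges. Every member of $\mathcal F$ is a clique of $G$. We write $N(B\mid r)$ for the set of items at distance at most $r$ from $B$.

## 3 Almost Safe Projection

Safeness in [22] asks that every satisfying distribution on $C$ extend to $A$. We look only at the query items, and we allow a small contamination.

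**Definition 1.** A set $C\supseteq B$ is *$\varepsilon$-safe for $B$* if there is a distribution $s$ on $B$ with the following property. For every satisfying distribution $q$ on $C$, some satisfying distribution $\mu$ on $A$ has
$$\mu_B=(1-\varepsilon)q_B+\varepsilon s .$$

In this case the map $t\mapsto(1-\varepsilon)t+\varepsilon\operatorname E_s[f]$ sends the projected interval into the tight one. Thus every query on $B$ satisfies
$$
\operatorname{fi}(f\mid A)\subseteq\operatorname{fi}(f\mid C),\qquad |\operatorname{fi}(f\mid A)|\ge(1-\varepsilon)\,|\operatorname{fi}(f\mid C)|. \tag{1}
$$
Both endpoints are correct within $\varepsilon$. The upper endpoint is also correct within the factor $1-\varepsilon$, however rare the query is.

**Definition 2.** A constraint system has *slack* $\delta\in(0,1)$ if for every $Z\subseteq A$ there is a distribution $p$ on $A$ such that
$$
p(U)\in J_U\ \text{ if }U\cap Z=\emptyset,\qquad (1-\delta)\,p(U)\in J_U\ \text{ if }U\cap Z\ne\emptyset .
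$$

In other words, the constraints can be met by data in which the columns $Z$ have been erased from a random fraction $\delta$ of the rows.

**Theorem 1.** *If the constraints have slack $\delta$, then $N(B\mid 2r)$ is $(1-\delta)^{r+1}$-safe for $B$, for every $B\subseteq A$ and every integer $r\ge0$.*

The idea is to erase a whole sphere around $B$, using $q$ inside the sphere and $p$ outside it. This lowers the frequencies of the itemsets that meet the sphere. We choose the radius at random, with geometrically increasing probabilities. The loss at each radius is then repaid by the smaller radii, for which these itemsets lie in the region of $p$.

From now on we write
$$M=(1/\varepsilon)^{(\ln\Delta)/\delta}.$$

**Corollary 2.** *Let the slack be $\delta$, let $0<\varepsilon<1$, and put $r=\lfloor\delta^{-1}\ln(1/\varepsilon)\rfloor$. Then $N(B\mid2r)$ is $\varepsilon$-safe for $B$. If all degrees of $G$ are at most $\Delta$, where $\Delta\ge2$, this set has at most $2|B|M^2$ items.*

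## 4 Constraints Having Slack

### 4.1 Frequencies with a Tolerance

Let $\theta$ be the frequencies of an arbitrary data set, and assume that $J_U\supseteq[(1-\delta)\theta_U,\theta_U]$ for all $U$. Then the slack is $\delta$, since the empirical distribution serves as $p$ for every $Z$. This covers both relative and additive tolerance $\delta$. The data may contain identical columns, forbidden combinations, or any other deterministic dependencies.

### 4.2 Exact Frequencies of Noisy Data

Example 1 shows that exact frequencies need not have slack. Noise in the data creates it.

For $0<\eta\le1/2$, call a distribution *$\eta$-soft* if $p(x)\ge\eta\,(p(x)+p(x'))$ whenever the binary vectors $x,x'$ differ in one position. Define the *density* of $\mathcal F$ as the least $D$ for which the items can be ordered so that each is the last item of at most $D$ members of $\mathcal F$. If $G$ has maximum degree $\Delta$, then $D\le2^\Delta$. If $G$ is planar, then $D\le32$, because planar graphs are 5-degenerate.

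**Theorem 3.** *Let $\mathcal F$ have density $D$ and itemsets of size at most $k$, and put $\sigma=(\eta/2)^k/D^2$. Draw $m$ rows independently, each from its own $\eta$-soft distribution. With probability at least $1-2|\mathcal F|e^{-m\sigma^2/2}$, the exact frequencies of the resulting data set have slack $\sigma/3$.*

The theorem applies to any fixed matrix whose entries are flipped independently with probability $\eta$. It also applies to samples from a Markov Random Field with bounded local fields, at any positive temperature. In both cases $O(\sigma^{-2}\log|\mathcal F|)$ rows suffice, and Theorem 1 then holds for all queries simultaneously.

## 5 Approximating Frequency Intervals

### 5.1 Sparse Families and Junction Trees

The algorithm finds $C=N(B\mid2r)$ by breadth-first search and solves the projected program. Its output always contains the tight interval. Slack is needed only for the accuracy guarantee. On planar graphs we can combine it with the junction tree formulation of [22].

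**Theorem 4.** *Assume slack $\delta$. An interval satisfying (1) is obtained from linear programs having*

1. *at most $2^{2|B|M^2}$ variables, if all degrees of $G$ are at most $\Delta$, where $\Delta\ge2$;*
2. *at most $K(2/\varepsilon)^{O(|B|/\delta)}$ variables, if $G$ is planar, with arbitrary degrees.*

The first bound is independent of $K$. For fixed $|B|$ and $\delta$, the second gives running time polynomial in the input length and $1/\varepsilon$.

### 5.2 Dense Families

If $\mathcal F$ contains all pairs and $B\notin\mathcal F$, the only safe set containing $B$ is $A$, and distances in $G$ carry no information. We may then measure distance in a graph that records only the significant dependencies.

**Theorem 5.** *Let $\theta$ be consistent, with $\theta_a\le1/2$ for every item $a$. Let the itemsets have size at most $k$, and let $J_U=[\theta_U-\tau,\theta_U+\tau]$ with $0<\tau\le1$. Let $\Gamma$ be a graph on $A$ such that*
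$$|\theta_U-\theta_{U_1}\theta_{U_2}|\le\tau/4$$
*whenever $U\in\mathcal F$ is partitioned into non-empty sets $U_1,U_2$ with no edge of $\Gamma$ between them. Then the items within distance $2r$ of $B$ in $\Gamma$ form a $(1-\frac{\tau}{4k})^{r+1}$-safe set for $B$.*

**Example 2.** Let $\mathcal F$ consist of all items and all pairs, and let the covariance matrix $\Sigma$ of the data have largest eigenvalue $\lambda$. Join $a$ and $b$ in $\Gamma$ when $|\Sigma_{ab}|>\tau/4$. Since $\sum_b\Sigma_{ab}^2\le\lambda\Sigma_{aa}\le\lambda/4$, the degrees of $\Gamma$ are at most $4\lambda/\tau^2$. The size of the projection therefore depends only on $|B|,\lambda,\tau$ and $\varepsilon$.

### 5.3 Related Work

Computing tight bounds is NP-hard for conjunctive queries [23]. Kaski, Mannila and Mohapatra [13] recently proved the same for Boole's union problem, even when only items and pairs are given. In these reductions the query has an unbounded number of items. Exact algorithms based on junction trees [22] are exponential in the treewidth. We know of no earlier approximation scheme for these bounds on families of unbounded treewidth.

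Averaging over deleted breadth-first layers is the shifting technique of Baker [1], and geometrically distributed radii are used in the decompositions of Linial and Saks [15]. For explicit linear programs, local algorithms are known for packing and covering [14]. Max-min programs have a local approximation scheme under a growth condition on the graph, but none in general [10]. Theorem 1 needs no growth condition.

Exponential decay of sensitivity is known for programs that are strongly convex or satisfy second-order regularity conditions [18, 20]. The program studied here is linear, and its variables are whole rows instead of quantities attached to vertices.

## 6 Lower Bounds

A cleverer choice of items, or a method that does not project at all, might seem able to do much better than Corollary 2. The next theorem rules this out in the worst case.

Call an instance *simple* if the constraints are exact and rational, all itemsets have size at most two, and the query is $a\oplus b$ for two items $a,b$. We use the Exponential Time Hypothesis (ETH) [12] in the form that 3SAT on $n$ variables cannot be solved in time $2^{o(n)}$.

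**Theorem 6.** *There are positive absolute constants $c,\delta_0,\varepsilon_0,\Delta_0$ such that the following hold for every fixed rational $0<\delta\le\delta_0$ and every fixed $\Delta\ge\Delta_0$.*

1. *For every $0<\varepsilon\le\varepsilon_0$ there is a simple instance with slack $\delta$ and degrees at most $\Delta$ in which every $\varepsilon$-safe set for the query items has at least $M^c$ items.*
2. *Under ETH, no algorithm that receives $\varepsilon$ and a simple instance with slack $\delta$ and degrees at most $\Delta$ approximates the upper endpoint within $\varepsilon$ in time $2^{M^c}$ times a polynomial in the input length.*
3. *Without a bound on the degrees, approximating the upper endpoint within $\varepsilon_0$ is NP-hard for simple instances with slack $\delta$.*

Part 1 is unconditional. Since a ball of radius $R$ has at most $2\Delta^R$ items, it also shows that the radius $\Theta(\delta^{-1}\log(1/\varepsilon))$ is optimal.

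The construction sends the frequency of the query down a tree. The signal weakens by $O(\delta)$ at each step, and a gadget doubles it every $\Theta(1/\delta)$ steps. Each leaf is attached to a clause of a formula. The leaves can all accept a strong signal only if the formula is nearly satisfiable.

## 7 Maximum Entropy

The usual alternative to bounds is the *maximum entropy estimate* $\operatorname E_{p^{ME}}[f]$, where $p^{ME}$ is the satisfying distribution of largest entropy [19]. Safe sets preserve both the bounds and this estimate [22]. Under approximation the two behave differently.

**Theorem 7.** *The constants of Theorem 6 can be chosen so that the following holds for every fixed rational $0<\delta\le\delta_0$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates the maximum entropy estimate within $\varepsilon_0$ on simple instances with slack $\delta$ and degrees at most $\Delta_0$.*

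On these same instances, Theorem 4 approximates the whole interval with a program of constant size. Previously, exact evaluation of the estimate was known to be PP-hard for large queries [23], and recovering model parameters from marginals was known to be hard [2, 16].

## 8 Conclusions

We asked how many attributes must be kept in order to bound the frequency of a query. For arbitrary exact frequencies, the answer can be all of them. With a tolerance in the frequencies or noise in the data, a neighbourhood whose radius is logarithmic in $1/\varepsilon$ is enough. On graphs of bounded degree this radius is optimal up to a constant factor, and under ETH other algorithms cannot essentially improve on the projection.

Our bounds concern the worst case and are large when the slack is small. We have not made empirical tests. It would be useful to know how small a radius suffices on real data, and to find the best dependence of the slack on the noise level in Theorem 3.

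## A Appendix

### A.1 Proof of Theorem 1 and Corollary 2

Let $q$ be a satisfying distribution on $C=N(B\mid2r)$. For $i=1,\dots,r+1$, let $Z_i$ be the set of items at distance exactly $2i-1$ from $B$. Let $p$ be given by Definition 2 for $Z=\bigcup_iZ_i$. Note that $p$ does not depend on $q$.

Put $\mu_0=p$. For $i=1,\dots,r+1$, define $\mu_i$ as follows:

- the items at distance less than $2i-1$ are drawn from $q$;
- the items of $Z_i$ are set to zero;
- the remaining items are drawn from $p$, independently of the first group.

Let $W_i=(1-\delta)^{r+1-i}$ for $0\le i\le r+1$. Put $w_0=W_0$, and $w_i=W_i-W_{i-1}=\delta W_i$ for $i\ge1$. These weights sum to 1, and we define
$$\mu=\sum_{i=0}^{r+1}w_i\mu_i. \tag{2}$$
Then $\mu_B=(1-W_0)q_B+W_0p_B$, where $W_0=(1-\delta)^{r+1}$. It remains to check that $\mu$ is satisfying.

Let $U\in\mathcal F$. As $U$ is a clique, the distances of its items from $B$ differ by at most one, or are all infinite.

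If $U$ misses $Z$, it lies entirely on one side of each $Z_i$. Each $\mu_i(U)$ then equals either $p(U)$, or $q(U)$ with $U\subseteq C$. These numbers lie in $J_U$, and so does $\mu(U)$.

Otherwise $U$ meets exactly one $Z_i$, and its distances lie in $\{2i-2,2i-1,2i\}$. Hence $\mu_j(U)$ equals $p(U)$ for $j<i$, zero for $j=i$, and $q(U)$ for $j>i$. It follows that
$$\mu(U)=W_i\cdot(1-\delta)p(U)+(1-W_i)\,q(U).$$
The second term is absent if $i=r+1$, and $U\subseteq C$ if $i\le r$. This is a convex combination of points of $J_U$, which proves the theorem.

For the corollary, note that $(1-\delta)^{r+1}\le\varepsilon$. An $\varepsilon'$-safe set is also $\varepsilon$-safe for $\varepsilon\ge\varepsilon'$, since we can mix $\mu$ with a fixed satisfying distribution. One exists by taking $Z=\emptyset$ in Definition 2. Finally, $|N(B\mid2r)|\le2|B|\Delta^{2r}\le2|B|M^2$. ∎

*Remark.* The proof extends to the general constraints of probabilistic logic. Suppose that each constraint has the form $\operatorname E[g]\le0$, where $g\le1$ depends on a clique of $G$, and that some $p$ has $\operatorname E_p[g]\le-\sigma<0$ for all of them. Take $\delta=\sigma/(1+\sigma)$. A constraint meeting $Z_i$ has $\operatorname E_\mu[g]\le-\sigma W_{i-1}+w_i=0$, and the other constraints are handled as before.

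### A.2 Proof of Theorem 3

Say that $\theta$ has *margin* $\sigma$ if every $\theta'$ with $\|\theta'-\theta\|_\infty\le\sigma$ is consistent. Dividing $\theta_U$ by $1-\delta$ for the itemsets meeting $Z$ shows that
$$\text{margin }\sigma\text{ implies slack }\delta\text{ whenever }\delta/(1-\delta)\le\sigma. \tag{3}$$

For the uniform distribution, estimates of the following kind are familiar from bounded occurrence constraint satisfaction [25].

**Lemma 8.** *The frequency vector $\theta$ of an $\eta$-soft distribution $p$ has margin $\sigma=(\eta/2)^k/D^2$.*

*Proof.* Let $\varphi(x)=\sum_{U\in\mathcal F}c_U\prod_{a\in U}x_a$ and $g=\operatorname E[\varphi]-\min\varphi$, where all expectations refer to $p$. It suffices to prove $g\ge\sigma\|c\|_1$. Indeed, this gives $c^T\theta'\ge\min\varphi$ for all $c$ whenever $\|\theta'-\theta\|_\infty\le\sigma$. No hyperplane then separates $\theta'$ from the polytope of consistent vectors.

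Let $\partial_a\psi=\psi|_{x_a=1}-\psi|_{x_a=0}$, and let $\partial_U$ be the composition of these operators over $a\in U$.

In the order defining $D$, each item has at most $D-1$ earlier neighbours. So $G$ has a proper colouring with $D$ colours. Fix a colour class $I$. When the other coordinates are fixed, $\varphi$ is affine in $x_I$, with coefficients $\partial_a\varphi(x)$. Giving each $x_a$, $a\in I$, its minimising value shows that
$$\varphi(x)-\min\varphi\ge\sum_{a\in I}|\partial_a\varphi(x)|\cdot\mathbf 1[x_a\text{ is not the minimising value}].$$
Since $\partial_a\varphi$ does not depend on $x_a$, softness gives $g\ge\eta\sum_{a\in I}\operatorname E|\partial_a\varphi|$. Summing over the colours, we get $\sum_a\operatorname E|\partial_a\varphi|\le Dg/\eta$.

Softness also gives $\operatorname E|\partial_a\psi|\le\eta^{-1}\operatorname E|\psi|$ for every $\psi$. Hence $\operatorname E|\partial_U\varphi|\le\eta^{1-k}\operatorname E|\partial_a\varphi|$, where $a$ is the last item of $U$. Therefore
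$$\sum_{U\in\mathcal F}\operatorname E|\partial_U\varphi|\le D^2\eta^{-k}g .$$

By antimonotonicity, the Taylor expansion of $\varphi$ at any $x\in\{0,1\}^A$ is
$$\varphi(y)=\varphi(x)+\sum_{U\in\mathcal F}\partial_U\varphi(x)\prod_{a\in U}(y_a-x_a).$$
Expanding the products gives $\|c\|_1\le2^k\sum_U|\partial_U\varphi(x)|$. Taking expectations yields $\|c\|_1\le g/\sigma$. ∎

The average of the $m$ row distributions is $\eta$-soft, so the expected frequency vector has margin $\sigma$. By Hoeffding's inequality, with probability at least $1-2|\mathcal F|e^{-m\sigma^2/2}$ all observed frequencies are within $\sigma/2$ of their expectations. They then have margin $\sigma/2$, and (3) gives slack $\sigma/3$. ∎

### A.3 Proof of Theorem 4

Take $C$ and $r$ from Corollary 2. The first claim is immediate.

For the second, each component of $G[C]$ is covered by at most $|B|$ balls of radius $2r$, so its diameter is $O(|B|(r+1))$. A connected planar graph of diameter $R$ has a tree decomposition of width $O(R)$, which can be found in polynomial time [7]. Join the decompositions of the components into one with at most $K$ bags, and add $B$ to every bag.

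Introduce a distribution for each bag and require adjacent bags to agree on their intersection. Every itemset within $C$ is a clique and so lies in some bag, where we impose its interval. As in [22], such distributions are exactly the marginals of satisfying distributions on $C$: a joint distribution is obtained by sampling the bags conditionally along the tree. The number of variables is at most $K2^{O(|B|(r+1))}\le K(2/\varepsilon)^{O(|B|/\delta)}$. ∎

### A.4 Proof of Theorem 5

Use the mixture (2) with distances measured in $\Gamma$, with $\delta=\tau/(4k)$, and with a distribution $p$ whose frequencies are $\theta$. Only the constraints need to be checked.

Fix $U\in\mathcal F$. Let $t\ge0$ be the largest index for which $U$ is not contained in the part that $\mu_t$ draws from $q$. For $j>t$ we have $\mu_j(U)=q(U)\in J_U$. For $j\le t$ there are three cases.

- $U$ lies in the part drawn from $p$. Then $\mu_j(U)=\theta_U$.
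- $U$ misses $Z_j$ and splits into non-empty parts $U_1$, drawn from $q$, and $U_2$, drawn from $p$. No edge of $\Gamma$ joins them. Thus $\mu_j(U)=q(U_1)\theta_{U_2}$ differs from $\theta_U$ by at most $\tau\theta_{U_2}+\tau/4\le3\tau/4$.
- $U$ meets $Z_j$. This happens for at most $k$ indices, whose total weight is at most $k\delta W_t=\tau W_t/4$.

Hence $W_t^{-1}\sum_{j\le t}w_j\mu_j(U)$ is within $\tau$ of $\theta_U$, and $\mu(U)\in J_U$ follows. ∎

### A.5 Proof of Theorem 6

We build the instance from gadgets. Each gadget specifies *ideal* frequencies $\theta^0$ for the vertices and edges of a graph. The actual constraints are
$$\theta_U=(1-\rho)\theta^0_U+\rho\,2^{-|U|}, \tag{4}$$
where $\rho=\Theta(\delta)$ is fixed below.

**Hidden bits.** A *hidden bit* $h$ is a pair of non-adjacent items $x_h,y_h$, both of frequency $1/2$. Its value is $x_h\oplus y_h$, and $P(h)$ is the probability that this value is 1.

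A distribution of several hidden bits is *masked* if the vector of their $x$-items is uniform and independent of the vector of their values. The vector of their $y$-items is then uniform too. A single hidden bit is masked in every satisfying distribution. New hidden bits can be given any values while keeping the distribution masked, by choosing their $x$-items uniformly and independently of everything else. We call this using *fresh masks*.

**Links.** A *link* from $h$ to $h^+$ consists of the edges $x_hx_{h^+}$ and $y_hy_{h^+}$, both of ideal frequency $1/2$. By (4), the ends of each edge differ with probability $\rho/2$. So $|P(h)-P(h^+)|\le\rho$ in every satisfying distribution.

Every satisfying distribution extends across a new link: copy the two items with probability $1-\rho$, and otherwise draw them uniformly.

**Probes.** A probe fixes the probability of one pattern of hidden bits, and restricts nothing else about their values. It is an equality test in the private simultaneous messages model of [9].

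**Lemma 9.** *There is an absolute constant $\kappa\ge3$ with the following property. Let $h$ be a vector of $n\le4$ hidden bits, let $\zeta\in\{0,1\}^n$, and let $s\in[0,1]$ be rational. There is a gadget with at most $\kappa$ items, consisting of those of $h$ and new ones, in which every edge has a new end, such that:*

1. *every masked distribution with $P(h=\zeta)=s$ extends to a satisfying distribution;*
2. *every satisfying distribution has $|P(h=\zeta)-s|\le\kappa\rho$.*

*Proof.* Let $(x,y)$ be masked with $P(x\oplus y=\zeta)=s$. Let $\pi$ be an independent uniform permutation of $\{0,1\}^n$, and put $X=\pi(x)$ and $Y=\pi(y\oplus\zeta)$. Then $X=Y$ exactly when $h=\zeta$.

Consider the six variables $\pi$, $X$, $Y$, $(x,\pi)$, $(y,\pi)$ and $(X,Y)$. Create an indicator item for every value of each variable, and join all items of the same variable. Also join

- every item of $(x,\pi)$ to all items of $x$, $\pi$ and $X$;
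- every item of $(y,\pi)$ to all items of $y$, $\pi$ and $Y$;
- every item of $(X,Y)$ to all items of $X$ and $Y$.

The ideal frequencies are those of this experiment. Both ends of any edge are functions of a single one of the variables $(x,\pi)$, $(y,\pi)$ and $(X,Y)$. The first two variables are uniform. The third is a uniform equal pair with probability $s$, and a uniform unequal pair otherwise. Hence the ideal frequencies depend on the masked distribution only through $s$.

For the first claim, run the experiment with probability $1-\rho$, and otherwise draw all new items uniformly and independently. This gives (4).

For the second, note that all frequencies are within $\rho$ of the ideal ones. If $S$ is the sum of the items of one variable, then $(S-1)^2$ is an affine combination of vertex and edge indicators, with ideal expectation zero. So $P(S\ne1)=O(\rho)$.

For each edge in the three listed groups, the first end being 1 prescribes the value of the second end. The probability of violating this prescription is a pair frequency, or an item frequency minus a pair frequency. It is ideally zero, and hence at most $2\rho$.

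Thus, outside an event of probability $O(\rho)$, the probe is *well formed*: its new items encode a permutation $\pi$ and the values determined by $(x,y,\pi)$. In that case the items of $(X,Y)$ with $X=Y$ sum to the indicator of $h=\zeta$. This sum is bounded and has expectation $s+O(\rho)$, which proves the claim.

We take $\kappa$ large enough that the probability of not being well formed is also at most $\kappa\rho$. ∎

**Slack.** Set $\rho=32\kappa^2\delta$. In all systems below, $\theta^0$ is consistent and the links form a forest directed away from its roots. Order the items of the hidden bits first, following the links, and put the new items of the probes last. This shows that the density is at most $\kappa$.

By Lemma 8, the frequencies of the uniform distribution have margin $1/(16\kappa^2)$. So (4) has margin $2\delta$, and by (3) it has slack $\delta$.

**Amplifiers.** An *amplifier* has an input $h$ and new hidden bits $h_1,h_2,g$, of which $g$ is the output. It has seven probes, with the targets
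$$
\begin{gathered}
P(h\wedge h_2)=P(h_1\wedge h_2)=P(h\wedge h_1)=0,\qquad
P(h\wedge\neg g)=P(h_1\wedge\neg g)=0,\\
P(\neg h\wedge\neg h_2)=P(\neg h_1\wedge\neg h_2)=1/2 .
\end{gathered}
$$
In a satisfying distribution, both $P(h)+P(h_2)$ and $P(h_1)+P(h_2)$ are within $2\kappa\rho$ of $1/2$. Hence
$$P(g)\ge P(h)+P(h_1)-3\kappa\rho\ge2P(h)-7\kappa\rho. \tag{5}$$

Conversely, a satisfying distribution with $t=P(h)\le1/2$ extends across a new amplifier. Choose $h_1$ and $h_2$, using only the value of $h$ and independent randomness, so that $h,h_1,h_2$ are disjoint events of probabilities $t$, $t$ and $1/2-t$. Put $g=h\vee h_1$, use fresh masks, and apply Lemma 9.

**The chain.** Let $\ell=\lfloor1/(16\rho)\rfloor$. The *chain* starts from a hidden bit $g_0$ and has $L$ stages. Stage $j$ consists of $\ell$ consecutive links leading from $g_{j-1}$ to the input of an amplifier, whose output is $g_j$. Write $t_j=P(g_j)$. The query is the value of $g_0$.

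Take $\delta_0$ so small that $7\kappa\rho\le1/8$. The chain then has two properties.

- **(a)** By (5), a satisfying distribution has $t_j\ge2(t_{j-1}-1/16)-1/8=2t_{j-1}-1/4$. So $t_L\le1/4$ implies $t_j\le1/4$ for all $j$.
- **(b)** A satisfying distribution of the first $j-1$ stages with $t_{j-1}\le7/16$ extends to stage $j$, because the input of the amplifier has probability at most $1/2$.

For $T\ge0$, let $V(T)$ be the maximum of $t_0$ over the satisfying distributions of the chain with $t_L\le T$, whenever such distributions exist.

They exist for $T\ge1/8$. To see this, start with $t_0=0$ and cross each link by flipping both of its items together with probability $\rho/2$. This meets (4) and preserves the hidden value. Each amplifier can then be crossed with output 0, giving $t_L=0$.

**Lemma 10.** *For $1/8\le T\le1/4$ and $0\le\beta\le1$, we have $V(T+\beta)\ge V(T)+\frac34\beta\,4^{-L}$.*

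*Proof.* Let $\mu$ attain $V(T)$. By (a), all $t_j(\mu)\le1/4$. Let $\nu_0$ be the masked distribution of $g_0$ with $t_0=1$.

Given a satisfying distribution $\nu_{j-1}$ of the first $j-1$ stages, form $\frac14\nu_{j-1}+\frac34\mu$ on those stages. This mixture has $t_{j-1}\le7/16$, so by (b) it extends to a satisfying distribution $\nu_j$ of $j$ stages. By induction,
$$t_0(\nu_L)=V(T)+4^{-L}(1-V(T))\ge V(T)+\tfrac34\,4^{-L}.$$
The mixture $\beta\nu_L+(1-\beta)\mu$ has $t_L\le T+\beta$, which gives the claim. ∎

**Formulas.** All clauses below have three distinct variables. Call a formula with $N$ clauses *$\gamma$-far* if every assignment violates at least $\gamma N$ clauses. There is an absolute rational constant $0<\gamma\le1/16$ for which both of the following hold.

- **(F1)** It is NP-hard to distinguish satisfiable formulas from $\gamma$-far ones, even if every variable occurs in five clauses. This is a form of the PCP theorem [8].
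- **(F2)** For every $N=192n$ there is a $\gamma$-far formula with $N$ clauses and 192 occurrences of each variable, in which any set of at most $\gamma N$ clauses is satisfiable.

Fact (F2) follows from a standard argument, as in [5]. Take three groups of $n$ variables. Each clause receives one variable from each group, through three independent random maps that use every variable 192 times. Choose the signs uniformly and independently.

By the Chernoff bound, some assignment violates fewer than $N/16$ clauses with probability at most $2^{3n}e^{-N/64}<1/2$. The probability that some $j$ clauses contain fewer than $j$ variables is at most
$$\binom Nj\binom{3n}j(j/n)^{3j}\le(576e^2j/n)^j\le4^{-j}$$
for $j\le\gamma N$, if $\gamma$ is small. These terms sum to at most $1/3$. So some formula avoids all these events. By Hall's theorem, any set of at most $\gamma N$ of its clauses can be matched to distinct variables, and is therefore satisfiable.

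**The instance.** Let $d=\lfloor\Delta/2\rfloor$, and take a formula as in (F1) or (F2) with $N\le d^{\ell L}$ clauses. Assign distinct words in $\{1,\dots,d\}^{\ell L}$ to the clauses, with one letter for each link of the chain. Take one copy of the chain for each clause. Two copies share everything that precedes the first link at which their words differ. In particular, all copies share $g_0$. Let $e_i$ be the bit $g_L$ of copy $i$.

Add a hidden bit for each variable of the formula, and let $v_i$ be the event that their values violate clause $i$. For each clause, add a hidden bit $u_i$ and four probes with the targets
$$P(u_i)=1/4,\qquad P(e_i\wedge\neg u_i)=P(v_i\wedge\neg u_i)=P(v_i\wedge e_i)=0. \tag{6}$$
The items of $u_i$ and the new items of these probes are *private* to clause $i$. All degrees are at most $d+O(1)$, which is at most $\Delta$ if $\Delta_0$ is large.

The ideal frequencies are consistent. Indeed, take $\rho=0$, give every $g_j$ the value 0, and make the variables uniform. Then $P(v_i)=1/8$, and we can choose $u_i\supseteq v_i$ with probability $1/4$. Hence the instance is simple and has slack $\delta$.

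By (6), every satisfying distribution has
$$P(e_i)+P(v_i)\le1/4+4\kappa\rho. \tag{7}$$
Take $\delta_0$ so small that $4\kappa\rho\le\gamma/2$, and put $T=1/4-\gamma/2$. We obtain two conclusions.

- **(No)** If the formula is $\gamma$-far, the upper endpoint is at most $V(T)$. Indeed, in any satisfying distribution some clause has $P(v_i)\ge\gamma$. By (7), copy $i$ of the chain then has $t_L\le T$.
- **(Yes)** If a set $I$ of clauses is satisfiable, then the upper endpoint is at least $V(1/4)$ once the private items of all other clauses are projected away. Indeed, draw a sample from a chain distribution attaining $V(1/4)$, and use it in every copy. Give the variables fixed values satisfying $I$. For $i\in I$, choose $u_i\supseteq e_i$ with probability $1/4$, using only the value of $e_i$ and independent randomness. Use fresh masks and apply Lemma 9.

Given $\varepsilon\le\varepsilon_0$, let $L$ be the largest integer with $\varepsilon\le\gamma4^{-L}/8$. Lemma 10 gives
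$$V(1/4)\ge V(T)+3\varepsilon. \tag{8}$$
We have $L=\Theta(\log(1/\varepsilon))$, $\ell=\Theta(1/\delta)$ and $\log d=\Theta(\log\Delta)$. Hence $d^{\ell L}\ge M^{c'}$ for an absolute constant $c'>0$.

**Part 1.** Use (F2) with $d^{\ell L}/2\le N\le d^{\ell L}$. Let $C$ contain the query items and have fewer than $\gamma N$ items. The clauses whose private items meet $C$ form a satisfiable set. By (Yes), (No) and (8), projecting to $C$ raises the upper endpoint by at least $3\varepsilon$. So $C$ is not $\varepsilon$-safe, by (1). Finally, $\gamma N\ge M^c$ when $c\le c'/2$ and $\varepsilon_0$ is small.

**Part 2.** The reduction behind (F1) is polynomial. ETH therefore gives an $\alpha>0$ such that the problem in (F1) cannot be solved in time $2^{O(N^\alpha)}$.

Given a large formula, take the least $L$ with $d^{\ell L}\ge N$, and put $\varepsilon=\gamma4^{-L}/8$. As $\delta$ and $\Delta$ are fixed, the instance has polynomial size and $M=O(N^{1/c'})$. A single chain has $O(\log N)$ items, so linear programming computes $V(T)$ in polynomial time.

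By (8), comparing an $\varepsilon$-approximation of the upper endpoint with $V(T)+3\varepsilon/2$ solves the problem in (F1). If $c\le\alpha c'$, the stated running time contradicts ETH.

**Part 3.** Omit the chains and put $e_i=g_0$ for every clause of a formula from (F1). The arguments for (Yes) and (No) show that the upper endpoint is at least $1/4$ for a satisfiable formula, and at most $1/4-\gamma/2$ for a $\gamma$-far one. Take $\varepsilon_0\le\gamma/8$. ∎

### A.6 Proof of Theorem 7

Take a formula from (F1). Use the variable bits and the clause gadgets (6), with a separate hidden bit $e_i$ for each clause and no chains. Call these items the *base*. There are at most $(4\kappa+10)N$ of them.

To each $e_i$ attach $Q$ *rewards*, where $Q$ is an absolute constant chosen below. A reward consists of a new hidden bit $h$ and a probe with the target $P(h\wedge\neg e_i)=0$. The degrees are bounded by an absolute constant. The ideal frequencies are consistent, as we see by giving all $e_i$ and all reward bits the value 0. So the slack is $\delta$, as before.

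Let $\bar e=N^{-1}\sum_iP(e_i)$, evaluated under the maximum entropy distribution. If the formula is $\gamma$-far, then averaging (7) gives $\bar e\le1/4-\gamma/2$. We show that $\bar e$ is larger for a satisfiable formula, using the standard entropy inequalities [6].

Measure entropy in bits. Let $H_2$ be the binary entropy function, and put $\xi=2H_2(\kappa\rho)+\kappa^2\rho$. In any satisfying distribution, the conditional entropy of one reward given the base is bounded by the sum of three terms.

- The item $x_h$ contributes at most 1.
- The value of $h$ contributes at most $P(e_i)+H_2(\kappa\rho)$, since $P(h\wedge\neg e_i)\le\kappa\rho$.
- The new items of the probe contribute at most $\log24+H_2(\kappa\rho)+\kappa^2\rho$. Indeed, given the items of $h$ and $e_i$, a well formed probe has $4!=24$ states. The probe has at most $\kappa$ items and is not well formed with probability at most $\kappa\rho$.

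By subadditivity, the maximum entropy is at most
$$(4\kappa+10)N+QN(1+\bar e+\log24+\xi). \tag{9}$$

Suppose now that the formula is satisfiable. Fix a satisfying assignment, and let $e_i$ and $u_i$ have equal values, with $P(e_i)=1/4$. Independently for each reward, let $h$ be uniform when $e_i=1$ and zero otherwise. Use fresh masks, and extend the probes independently as in Lemma 9.

This distribution is satisfying, and its rewards are conditionally independent given the base. By concavity of entropy, each reward has conditional entropy at least $1+1/4+(1-\rho)\log24$. Since $\rho\log24\le\xi$, the maximum entropy is at least $QN(5/4+\log24-\xi)$. Comparing this with (9) gives
$$\bar e\ge1/4-2\xi-(4\kappa+10)/Q\ge1/4-\gamma/8,$$
if $\delta_0$ is small and $Q$ is large.

The two cases differ by at least $3\gamma/8$. Approximating each of the $N$ queries $x_{e_i}\oplus y_{e_i}$ within $\varepsilon_0\le\gamma/8$ and averaging would therefore solve the problem in (F1). ∎
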